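\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{T1}{Theorem 1}\newtheorem*{T2}{Theorem 2}\newtheorem*{T3}{Theorem 3}
\newtheorem*{T4}{Theorem 4}\newtheorem*{T5}{Theorem 5}\newtheorem*{P1}{Proposition 1}
\newtheorem*{L1}{Lemma 1}\newtheorem*{L2}{Lemma 2}\newtheorem*{L3}{Lemma 3}
\newtheorem*{L4}{Lemma 4}\newtheorem*{L5}{Lemma 5}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\osc}{osc}

\title{Sharp estimates for singular integrals with rough radial and angular parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 42B20, 42B25}

\begin{document}

\begin{abstract}
We find the optimal size condition on $h$ for the $L^p$ boundedness, $1<p<\infty$, of singular Radon transforms with kernels $h(|y|)\Omega(y')|y|^{-n}$, $\Omega\in L\log L$. When $\Omega\in L^q$ and $h$ is uniformly in $L^s$ on dyadic intervals, the best constant is of order $\sqrt{q'(q'+s')}$. We also characterize the polynomial mappings for which such estimates hold, and show that $L\log L$ cannot be replaced by $H^1$.
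\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\sigma$ be the normalized surface measure on $S^{n-1}$, and suppose that $\Omega\in L^1(S^{n-1})$ has mean value zero:
\[ \int_{S^{n-1}}\Omega\,d\sigma=0. \tag{1.1} \]
Put $J_k=[2^k,2^{k+1})$. For $s\ge1$ and $a>0$, the classes $\Delta_s$ and $\mathcal L_a$ of functions on $(0,\infty)$ are defined by the finiteness of
\[ \|h\|_{\Delta_s}=\sup_{k\in\mathbb Z}\Big(\int_{J_k}|h|^s\,\frac{dr}r\Big)^{1/s},\qquad
L_a(h)=\sup_{k\in\mathbb Z}\int_{J_k}|h|\log^a(2+|h|)\,\frac{dr}r, \]
respectively. Given $h\in\Delta_1$ and a polynomial mapping $P:\R^n\to\R^d$, normalized by $P(0)=0$, we study the operator $Tf=\lim_{\epsilon\to0,\,R\to\infty}T_{\epsilon,R}f$, where
\[ T_{\epsilon,R}f(x)=\int_\epsilon^R\int_{S^{n-1}}f(x-P(r\theta))\,\Omega(\theta)h(r)\,d\sigma(\theta)\,\frac{dr}r \tag{1.2} \]
and $f$ is a Schwartz function. The existence of the limit is part of Theorems 1 and 2 below. Primes on exponents denote H\"older conjugates.

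For $P(y)=y$ and $h=1$, Calder\'on and Zygmund \cite{CZ} proved that $T$ is bounded on $L^p$, $1<p<\infty$, if $\Omega\in L\log L$; no larger Orlicz class will do. Rough radial factors were introduced by R.~Fefferman \cite{F} and studied further by Namazi \cite{N} and by Duoandikoetxea and Rubio de Francia \cite{DR}. For arbitrary $P$, $\Omega\in H^1(S^{n-1})$ and $h\in\Delta_s$, Fan and Pan \cite{FP} obtained boundedness in the range $|1/p-1/2|<\min(1/2,1/s')$. Al-Salman and Pan \cite{AP} reached all $p\in(1,\infty)$ when $P$ is odd, $\Omega\in L\log L$ and $h\in\Delta_s$, $s>1$. For odd $P$ and $q,s\in(1,2]$, Sato \cite{S1} proved
\[ \|Tf\|_p\le C_p\,q's'\,\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_p,\qquad 1<p<\infty. \tag{1.3} \]
From this he deduced boundedness for $\Omega\in L\log L$ and $h$ in a class $\mathcal N_1$ with $\bigcup_{a>2}\mathcal L_a\subset\mathcal N_1\subset\mathcal L_1$. His method has been carried over to other settings (see \cite{S2,S3}), but we know of no improvement of (1.3) or of the condition $h\in\mathcal N_1$, even for $P(y)=y$.

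We shall give both results their sharp form. Let $V$ be a finite-dimensional space of real polynomials on $\R^n$ vanishing at $0$. We call $V$ \emph{admissible} if, for every nonzero $Q\in V$, neither the highest nor the lowest nonzero homogeneous part of $Q$ is radial. We call $P$ admissible if its components lie in an admissible space $V$. The odd polynomials of degree at most $d_0$ form an admissible space.

\begin{T1}
Let $P$ be admissible and $q,s\in(1,2]$. Suppose that $\Omega\in L^q(S^{n-1})$ satisfies $(1.1)$ and that $h\in\Delta_s$. Then, for $1<p<\infty$,
\[ \|Tf\|_p\le C\sqrt{q'(q'+s')}\;\|\Omega\|_q\|h\|_{\Delta_s}\|f\|_p, \]
where $C$ depends only on $p$, $n$ and $V$. If $p=2$, this holds for every polynomial mapping $P$, with $C$ depending only on $n$ and $\deg P$.
\end{T1}

To describe the optimal class of radial factors, put
\[ \omega_h(j)=\sup_{k\in\mathbb Z}\ \sup\Big\{\int_E|h|\,\frac{dr}r:\ E\subset J_k,\ \int_E\frac{dr}r\le2^{-j}\Big\},\qquad j=0,1,2,\dots. \]
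Then $\omega_h(0)=\|h\|_{\Delta_1}$, $\omega_h(j)$ is nonincreasing, and $2^j\omega_h(j)$ is nondecreasing. Let $\U$ be the class of all $h$ with
\[ \|h\|_\U=\Big(\sum_{j\ge0}\omega_h(j)^2\Big)^{1/2}<\infty . \]
Treating the set where $|h|\le2^{j/2}$ separately gives $\omega_h(j)\le2^{-j/2}+CL_a(h)(1+j)^{-a}$. Thus $\mathcal L_a\subset\U$ for every $a>1/2$. We also write
\[ Z_a(\Omega)=\int_{S^{n-1}}|\Omega|\log^a\big(e+|\Omega|/\|\Omega\|_1\big)\,d\sigma . \]

\begin{T2}
Let $P$ be admissible. Suppose that $\Omega\in L\log L(S^{n-1})$ satisfies $(1.1)$ and that $h\in\U$. Then, for $1<p<\infty$,
\[ \|Tf\|_p\le C\big(Z_1(\Omega)\|h\|_{\Delta_1}+Z_{1/2}(\Omega)\|h\|_\U\big)\|f\|_p, \]
with $C$ as in Theorem $1$. If $p=2$, this again holds for every $P$.
\end{T2}

Neither theorem can be improved.

\begin{T3}
Let $d=n$ and $P(y)=y$.

$(1)$ For all $q,s\in(1,2]$ there are $\Omega$ satisfying $(1.1)$ and $h$, with $\|\Omega\|_q=\|h\|_{\Delta_s}=1$, such that the norm of $T$ on each $L^p$ is at least $c_n\sqrt{q'(q'+s')}$, where $c_n>0$.

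$(2)$ If $\tilde h\in\Delta_1\setminus\U$, there are a continuous $\Omega$ satisfying $(1.1)$ and an $h$ with $\omega_h\le\omega_{\tilde h}$ such that $T$ is bounded on no $L^p$. There is also such a pair with $h\in\mathcal L_{1/2}$.
\end{T3}

In particular, the hypotheses $\Omega\in L\log L$, $h\in\mathcal L_a$ imply boundedness if and only if $a>1/2$. The next result concerns the remaining assumptions. Note that $T=0$ if $P$ is radial.

\begin{T4}
Let $1<s<2$, $1<p<\infty$ and $|1/p-1/2|>1/s'$.

$(1)$ If $P$ is neither admissible nor radial, then $T$ is unbounded on $L^p$ for some smooth $\Omega$ satisfying $(1.1)$ and some $h\in\Delta_s$.

$(2)$ If $P(y)=y$, then $T$ is unbounded on $L^p$ for some $\Omega\in H^1(S^{n-1})$ satisfying $(1.1)$ and some $h\in\Delta_s$.
\end{T4}

So, among nonradial mappings, admissibility is necessary and sufficient for Theorems 1 and 2 when $p\ne2$. Theorem 4 also shows that the range of Fan and Pan is sharp, except possibly for its endpoints, which we do not decide.

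In Section 2 we prove an estimate for bounded $\Omega$. As in \cite{AP,S1}, dyadic annuli are grouped into blocks whose length is adapted to the size of the kernel. The new point is Lemma 1, by which a block of $N$ annuli costs $\sqrt N$ instead of $N$ on every $L^p$. It is an operator version of Zygmund's theorem on lacunary Fourier coefficients of functions in $L(\log L)^{1/2}$ \cite[Chap.~XII]{Z}. The decomposition of $\Omega$ behind it is related to the work of Chang, Wilson and Wolff \cite{CWW} and of Tao and Wright \cite{TW}. See \cite{A,AQ} for earlier results with $\Omega\in L(\log L)^{1/2}$ and $h\in L^2(dr/r)$. The blocks are summed by Lemma 2, a variant of the multiplier theorems of Carbery \cite{C} and Seeger \cite{Se}.

Theorems 1 and 2 are deduced in Section 3, and Theorems 3 and 4 are proved in Section 4. In Section 5 we extend Theorems 1 and 2 to the maximal truncations. We write $C$ and $c$ for positive constants that may change from line to line, and $\|U\|_{(p)}$ for the norm of an operator $U$ on $L^p$.

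\section{A basic estimate}

In this section the radial factors vanish outside a compact subset of $(0,\infty)$, so our operators are convolutions with compactly supported finite measures. We fix $d_0\ge\deg P$.

\begin{P1}
Let $m\ge1$ be an integer. Suppose that $\Omega$ is real, satisfies $(1.1)$, and has $\|\Omega\|_1\le1$, $\|\Omega\|_\infty\le2^m$. If $P$ is admissible and $1<p<\infty$, or if $P$ is arbitrary and $p=2$, then
\[ \|T\|_{(p)}\le C\big(m\|h\|_{\Delta_1}+\sqrt m\,\|h\|_\U\big), \]
with $C$ as in Theorem $1$.
\end{P1}

We use the standard transference principle (cf.\ \cite[Chap.~XI, \S2.4]{St}): the $L^p$ norm of convolution with a compactly supported measure does not increase when the measure is replaced by its image under a continuous homomorphism $L$ into a Euclidean space or a torus. The same is true for the maximal operator of a family of measures supported in one compact set. Indeed, apply the given inequality to $z\mapsto f(x+Lz)\chi_{\{|z|\le t\}}$, integrate in $x$, and let $t\to\infty$.

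For a polynomial $Q$ with homogeneous parts $Q_a$, let $[Q]=\sum_a\osc_{S^{n-1}}Q_a$, and put
\[ t_k(\xi)=\big[\langle\xi,P(2^k\,\cdot\,)\rangle\big]. \]
Clearly $t_{k+1}\ge2t_k$. In the admissible case we may assume that there are dilations $\delta_tx=(t^{n_1}x_1,\dots,t^{n_d}x_d)$, with positive integer exponents, such that
\[ \sup_{|y|\le2}|\delta_{2^{-k}}P(2^ky)|\le C,\qquad c|\delta_{2^k}\xi|\le t_k(\xi)\le C|\delta_{2^k}\xi| \tag{2.1} \]
whenever $h$ does not vanish on $J_k$.

To see this, split $h$ at $r=1$, and suppose first that $h=0$ on $(0,1)$. Choose a basis of $V$ adapted to the filtration by degree, so that the highest homogeneous parts of its elements are linearly independent. By transference we may take this basis as the components of $P$; let $n_1,\dots,n_d$ be their degrees. As $k\to\infty$, the mappings $P^k=\delta_{2^{-k}}P(2^k\,\cdot\,)$ converge to the mapping $P^\infty$ formed by the highest parts. Admissibility gives $[\langle\xi,P^k\rangle]>0$ for all $\xi\ne0$ and $0\le k\le\infty$, so (2.1) follows by compactness. If $h=0$ on $[1,\infty)$, use the lowest parts and let $k\to-\infty$.

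Let $\Theta:I_0=[0,1)^{n-1}\to S^{n-1}$ be the spherical coordinates with angles $\pi u_1,\dots,\pi u_{n-2},2\pi u_{n-1}$. For bounded $b$ on $I_0$ define
\[ T_{g,b}f(x)=\int_0^\infty\int_{I_0}f\big(x-P(r\Theta(u))\big)\,b(u)g(r)\,du\,\frac{dr}r, \]
and denote its multiplier by $\widehat T_{g,b}$. Then $T=T_{h,w}$, where $w$ is $\Omega\circ\Theta$ times the Jacobian. We have $\int w=0$, $\|w\|_1\le1$ and, after increasing $m$ by a constant, $\|w\|_\infty\le2^m$. Let $\E_j$ be the conditional expectation onto the dyadic cubes of side $2^{-j}$ in $I_0$, and put
\[ w_j=\E_jw-\E_{j-1}w\quad(j\ge1),\qquad \|g\|_*=\Big(\sum_k\Big(\int_{J_k}|g|\,\frac{dr}r\Big)^2\Big)^{1/2}. \]
Proposition 1 rests on three lemmas. In Lemmas 1 and 3 the mapping $P$ is arbitrary, and the constants depend only on $n$, $d_0$ and $p$.

\begin{L1}
There are numbers $\gamma_j\ge0$, with $\sum_j\gamma_j^2\le Cm$, having the following property. If $\mathcal S$ is an interval of positive integers, $b=\sum_{j\in\mathcal S}w_j$ and $\gamma^2\ge\sum_{j\in\mathcal S}\gamma_j^2$, $\gamma>0$, then
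\begin{align*}
\|T_{g,b}\|_{(p)}&\le C\gamma\|g\|_*\qquad(1<p<\infty), \tag{2.2}\\
\|T_{g,b}\|_{(2)}&\le C\gamma(\#\mathcal S)^{1/2}\|g\|_{\Delta_1}. \tag{2.3}
\end{align*}
\end{L1}

\begin{L2}
Let $\delta_t$ be dilations with positive integer exponents, and let $\rho=2^N$ with $N$ a positive integer. Let $2<p_0<\infty$, $C_0\ge1$ and $0<c_0\le1/4$. Suppose that $\lambda_\kappa$, $\kappa\in\mathbb Z$, are finite measures, only finitely many of them nonzero, such that
\begin{itemize}
\item[(a)] $\lambda_\kappa$ is supported in $\delta_{\rho^{\kappa+1}}[-C_0,C_0]^d$;
\item[(b)] $\|\lambda_\kappa*f\|_{p_0}\le A\|f\|_{p_0}$;
\item[(c)] $|\hat\lambda_\kappa(\xi)|\le A\rho^{C_0}\min(|\delta_{\rho^\kappa}\xi|,|\delta_{\rho^\kappa}\xi|^{-1})^{c_0}$.
\end{itemize}
Then, for $p_0'<p<p_0$,
\[ \Big\|\sup_K\Big|\sum_{\kappa\ge K}\lambda_\kappa*f\Big|\Big\|_p\le CA\|f\|_p, \]
where $C$ is independent of $N$, $A$ and the measures.
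\end{L2}

\begin{L3}
There is $c_1\in(0,1/4]$ such that, if $g$ is supported in $J_k$ and $\E_jb=0$ for some $j\ge0$, then
\[ |\widehat T_{g,b}(\xi)|\le C\|b\|_\infty\|g\|_{L^2(dr/r)}\min\big(2^{-j}t_k(\xi),\,t_k(\xi)^{-c_1}\big). \]
\end{L3}

We first show how the lemmas are used.

\begin{proof}[Proof of Proposition $1$]
Normalize $\|h\|_{\Delta_1}=1$. Put $N_{-1}=0$ and $N_\mu=2^\mu m$ for $\mu\ge0$. Write $h=\sum_{\mu\ge0}h_\mu$, where $h_0$ is the part of $h$ on which $|h|\le2^{N_0}$, and $h_\mu$, $\mu\ge1$, is the part on which $2^{N_{\mu-1}}<|h|\le2^{N_\mu}$. By Chebyshev's inequality and the monotonicity of $\omega_h$,
\[ \|h_\mu\|_{\Delta_1}\le\eta_\mu:=\omega_h(N_{\mu-1}),\qquad \sum_\mu N_\mu\eta_\mu^2\le C(m+\|h\|_\U^2). \tag{2.4} \]
With sums over $N_{\nu-1}<j\le N_\nu$, set $b_\nu=\sum w_j$ and $G_\nu=2^{-\nu}+(\sum\gamma_j^2)^{1/2}$. Then $\sum_{\nu\ge0}G_\nu^2\le Cm$. Choose an integer $\nu_0$ with $2^{\nu_0}c_1\ge8$.

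Fix $\mu$, and write $N=N_\mu$, $\rho=2^N$, $\eta=\eta_\mu$. Let $(b,\gamma,\varepsilon)$ be one of the triples
\[ \big(b_\nu,\,G_\nu,\,2^{-|\mu-\nu|/2}\big),\ \ 0\le\nu\le\mu+\nu_0,\qquad
\big(w-\E_{N_{\mu+\nu_0}}w,\,\sqrt m,\,\rho^{-1}\big), \tag{2.5} \]
and put $A=\gamma\eta\sqrt N$. The functions $b$ in (2.5) add up to $w$, and each satisfies (2.2). Moreover,
\[ \|h_\mu\|_\infty\le\rho,\quad \|b\|_\infty\le2\rho,\quad \rho^{-1}\le\eta\le1,\quad \gamma\ge\rho^{-C},\quad \varepsilon\ge\rho^{-C}. \tag{2.6} \]

We claim that
\[ \|T_{g,b}\|_{(2)}\le C\varepsilon A\qquad\text{whenever }|g|\le|h_\mu|. \tag{2.7} \]
For $b=b_\nu$ this follows from (2.3), since $N_\nu\le C\varepsilon^2N$. For the last triple, apply Lemma 3 with $j=2^{\nu_0}N$. As $t_{k+1}\ge2t_k$, we get
\[ |\widehat T_{g,b}|\le C\rho^2\sum_k\min(2^{-j}t_k,t_k^{-c_1})\le C\rho^22^{-c_1j/2}\le C\rho^{-2}\le C\varepsilon A. \]

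Now let $P$ be admissible. Put $B_\kappa=[\rho^\kappa,\rho^{\kappa+1})$ and
\[ M_gf=\sup_K\Big|\sum_{\kappa\ge K}T_{g\chi_{B_\kappa},b}f\Big|. \]
Suppose that $|g|\le|h_\mu|$ and that, for some $\tau\in(0,1]$, we have $\int_{B_\kappa}|g|\,dr/r\le\tau N\eta$ for all $\kappa$. The latter condition always holds with $\tau=1$. We show that
\[ \|M_g\|_{(p)}\le C\sqrt\tau\,A,\qquad 1<p<\infty. \tag{2.8} \]
Let $\lambda_\kappa$ be the kernel of $T_{g\chi_{B_\kappa},b}$. Condition (a) of Lemma 2 follows from (2.1). Since $\|g\chi_{B_\kappa}\|_*^2\le\tau N\eta^2$, estimate (2.2) gives (b), for every $p_0$, with $C\sqrt\tau A$ in place of $A$. Finally, $\int_{B_\kappa}|g|^2dr/r\le\rho\tau N$. Hence Lemma 3 with $j=0$, (2.1) and (2.6) give
\[ |\hat\lambda_\kappa(\xi)|\le C\sqrt\tau\,\rho^{C}\min(|\delta_{\rho^\kappa}\xi|,|\delta_{\rho^\kappa}\xi|^{-1})^{c_1}. \tag{2.9} \]
This is (c), because $A\ge\rho^{-C}$. So (2.8) holds.

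Interpolating between (2.7) and (2.8) with $\tau=1$, we obtain
\[ \|T_{h_\mu,b}\|_{(p)}\le C\varepsilon^{c}A, \tag{2.10} \]
where $c>0$ depends on $p$. For $p=2$ and arbitrary $P$, (2.10) is contained in (2.7). Summing over the triples and over $\mu$, and using the Schwarz and Young inequalities, we find
\[ \|T\|_{(p)}\le C\sum_\mu\eta_\mu\sqrt{N_\mu}\Big(\sum_\nu2^{-c|\mu-\nu|}G_\nu+2^{-cN_\mu}\sqrt m\Big)
\le C\sqrt m\Big(\sum_\mu N_\mu\eta_\mu^2\Big)^{1/2}. \]
By (2.4), the proposition follows.
\end{proof}

It remains to prove the lemmas. For Lemma 2 we compare convolutions with martingales, as in \cite{JSW}. We need the following inequality \cite[Theorem 21.1]{B}: if $(d_k,\mathcal F_k)$ is a martingale difference sequence and $2\le p<\infty$, then
\[ \Big\|\sum d_k\Big\|_p\le C_p\Big\|\Big(\sum E(|d_k|^2\,|\,\mathcal F_{k-1})\Big)^{1/2}\Big\|_p+C_p\Big(\sum\|d_k\|_p^p\Big)^{1/p}. \tag{2.11} \]

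\begin{proof}[Proof of Lemma $2$]
Let $E_\kappa$ be the conditional expectation onto the boxes $\delta_{\rho^\kappa}(z+[0,1)^d)$, $z\in\mathbb Z^d$, which we call boxes of generation $\kappa$. Put $D_\kappa=E_\kappa-E_{\kappa+1}$ and
\[ U_{j,l}f=\sum_\kappa D_{\kappa+j}(\lambda_\kappa*D_{\kappa+l}f). \]
Then $\sum_{\kappa\ge K}\lambda_\kappa*f=\sum_{j,l}E_{K+j}U_{j,l}f$. By Doob's maximal inequality it suffices to show that $\sum_{j,l}\|U_{j,l}\|_{(p)}\le CA$.

We begin with $L^2$. We have
\[ \|f-E_0f\|_2\le C\big\||\xi|^{c_0}\hat f\big\|_2,\qquad \|E_0f\|_2\le C\big\||\xi|^{-c_0}\hat f\big\|_2. \]
The first inequality holds because $\|f-E_0f\|_2^2\le C\int_{[-1,1]^d}\|f-f(\cdot+y)\|_2^2\,dy$. The second is dual to $\||\xi|^{c_0}\hat v\|_2\le C\|v\|_2$ for $v=E_0v$, which follows from $\|v-v(\cdot+y)\|_2^2\le C\min(1,|y|)\|v\|_2^2$ and $c_0<1/2$. Rescaling these inequalities and using (c), we see that
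\[ \|D_{\kappa+j}(\lambda_\kappa*f)\|_2\le CA\rho^{C_0+c_0-c_0|j|}\|f\|_2 . \]
By duality the same bound, with $l$ for $j$, holds for $\lambda_\kappa*D_{\kappa+l}f$. By (b), both operators also have norm at most $A$. Since $\rho\ge2$ and the $D_\kappa$ are mutually orthogonal projections,
\[ \|U_{j,l}\|_{(2)}\le CA2^{-c_0\max(|j|,|l|)}. \tag{2.12} \]

Next we show that $\|U_{j,l}\|_{(p_0)}\le CA(1+|j|)$. Put $f_\kappa=D_{\kappa+l}f$ and $d_\kappa=D_{\kappa+j}(\lambda_\kappa*f_\kappa)$, and let $\kappa$ decrease through one residue class modulo $R=|j|+2$. The $d_\kappa$ are then martingale differences, the conditional expectation preceding $d_\kappa$ being $E_{\kappa+j+R}$. Let $Q$ be a box of generation $\kappa+j+R$, which is at least $\kappa+2$, and let $Q^*$ be the concentric box $2C_0+1$ times as large. By (a) and the $L^2$ bound implied by (b),
\[ \int_Q|d_\kappa|^2\le\int_Q|\lambda_\kappa*f_\kappa|^2\le A^2\int_{Q^*}|f_\kappa|^2. \]
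Thus, for $v\ge0$,
\[ \int v\sum_\kappa E_{\kappa+j+R}|d_\kappa|^2\le CA^2\int\mathcal Mv\sum_\kappa|f_\kappa|^2, \]
where $\mathcal M$ is the strong maximal operator. As $\mathcal M$ is bounded on $L^{(p_0/2)'}$, the first term in (2.11) is at most $CA\|(\sum|f_\kappa|^2)^{1/2}\|_{p_0}$. So is the second, since $\|d_\kappa\|_{p_0}\le2A\|f_\kappa\|_{p_0}$ and $p_0>2$. The martingale square function inequality bounds this quantity by $CA\|f\|_{p_0}$. Adding the $R$ classes gives the assertion.

The adjoint of $U_{j,l}$ has the same form, so $\|U_{j,l}\|_{(p_0')}\le CA(1+|l|)$. Interpolation with (2.12) completes the proof.
\end{proof}

Let $\mathcal T$ be the space of real trigonometric polynomials in $\pi u_1,\dots,\pi u_{n-1}$ of degree at most $2d_0$ in each variable. It contains the components of $P(r\Theta(u))$. In one variable this is the solution space of a linear differential equation of order $4d_0+1$ with constant coefficients. It therefore has a basis $\psi_0=1,\psi_1,\dots,\psi_{4d_0}$ with $\psi_l(t)=t^l/l!+O(t^{4d_0+1})$. Let $\mathcal B=\{0,\dots,4d_0\}^{n-1}\setminus\{0\}$ and $\psi_\beta(v)=\prod_l\psi_{\beta_l}(v_l)$. By translation invariance,
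\[ \phi(u+v)=\phi(u)+\sum_{\beta\in\mathcal B}\partial^\beta\phi(u)\,\psi_\beta(v),\qquad\phi\in\mathcal T. \tag{2.13} \]
Put $\Lambda_j(\phi,u)=\max_{\beta\in\mathcal B}2^{-j|\beta|}|\partial^\beta\phi(u)|$.

\begin{L4}
Let $\phi\in\mathcal T$ and $j\ge0$, and let $I\subset u+2^{-j}[-2,2]^{n-1}$ be a cube. Then $|\phi-\phi(u)|\le C\Lambda_j(\phi,u)$ on $I$, and
\[ \Big|\int_Ie^{-2\pi i\phi(v)}\,dv\Big|\le C2^{-j(n-1)}\Lambda_j(\phi,u)^{-c}, \]
where $C$ and $c\in(0,1)$ depend only on $n$ and $d_0$.
\end{L4}

\begin{proof}
As $j\to\infty$, the functions $\psi^j_\beta(v)=2^{j|\beta|}\psi_\beta(2^{-j}v)$ converge in $C^\infty$ to $\psi^\infty_\beta(v)=v^\beta/\beta!$. Hence the sums $\sum_\beta\zeta_\beta\psi_\beta^j$, with $\max|\zeta_\beta|=1$ and $0\le j\le\infty$, form a compact family of nonconstant real analytic functions. By (2.13), $\phi(u+2^{-j}v)-\phi(u)$ is $\Lambda_j(\phi,u)$ times a member of this family. This gives the first claim.

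By compactness, at each point of $[-3,3]^{n-1}$ each member of the family has a derivative of positive, bounded order that is bounded away from zero, uniformly. The second claim now follows from a partition of unity and van der Corput's estimate \cite[Chap.~VIII, Proposition 5]{St}. That estimate involves only the supremum of the amplitude and the $L^1$ norm of its gradient, so it applies to cubes by approximation.
\end{proof}

The decay estimate of Lemma 3 is essentially \cite[Proposition 5.1]{FP}; we include a short proof.

\begin{proof}[Proof of Lemma $3$]
Write $\langle\xi,P(2^kr\Theta(u))\rangle=\sum_{a=1}^{d_0}r^a\phi_a(u)$, with $\phi_a\in\mathcal T$, and put $t=t_k(\xi)=\sum_a\osc\phi_a$. For $1\le r\le2$ the gradient of this phase in $u$ is $O(t)$. Since $b$ has mean zero on dyadic cubes of side $2^{-j}$, we get the bound with $2^{-j}t$.

For the other bound we may assume $t\ge1$. Choose $a$ with $\osc\phi_a\ge t/d_0$. Expanding the square and using van der Corput's estimate for polynomials in $r$, we have
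\[ \int_1^2\Big|\int_{I_0}b(u)e^{-2\pi i\langle\xi,P(2^kr\Theta(u))\rangle}du\Big|^2dr
\le C\|b\|_\infty^2\iint\frac{du\,dv}{(1+|\phi_a(u)-\phi_a(v)|)^{1/d_0}}. \]
By Lemma 4 with $j=0$, the image of $du$ under $\phi_a$ has Fourier transform $O((|z|t)^{-c})$ at $z$. It therefore gives mass $O(t^{-c/2})$ to each interval of length $2\sqrt t$. So the double integral is $O(t^{-c/2}+t^{-1/(2d_0)})$, and the Schwarz inequality in $r$ finishes the proof.
\end{proof}

By a \emph{$j$-atom at $u$} we mean a function $\alpha$ that is supported in the dyadic cube $I\ni u$ of side $2^{1-j}$, is constant on the children of $I$, and satisfies $\int\alpha=0$, $|\alpha|\le|I|^{-1}$. The main step towards Lemma 1 is the following.

\begin{L5}
Fix $u\in I_0$, and let $\alpha_j$ be a $j$-atom at $u$ for each $j\ge1$. Then $\|T_{g,\alpha_j}\|_{(2)}\le C\|g\|_{\Delta_1}$ and
\[ \Big\|\Big(\sum_j|T_{g,\alpha_j}f|^2\Big)^{1/2}\Big\|_p\le C\|g\|_*\|f\|_p,\qquad2\le p<\infty, \]
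where $C$ depends only on $n$, $d_0$ and $p$.
\end{L5}

\begin{proof}
We may assume that only finitely many $\alpha_j$ are nonzero. By Lemma 4,
\[ \Big|\int\alpha_je^{-2\pi i\phi}\Big|\le C\min\big(\Lambda_j(\phi,u),\Lambda_j(\phi,u)^{-c}\big),\qquad\phi\in\mathcal T. \tag{2.14} \]
Let $\sigma_{r,j}$ be the image of $\alpha_j(v)\,dv$ under $v\mapsto P(r\Theta(v))$, so that $T_{g,\alpha_j}f=\int g(r)\,\sigma_{r,j}*f\,dr/r$. We first note that, uniformly in $r$,
\[ \Big\|\Big(\sum_j|\sigma_{r,j}*f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p,\qquad1<p<\infty. \tag{2.15} \]
Indeed, let $\lambda_{-j}$ be the image of $\alpha_j(u+v)\,dv$ under $v\mapsto(\psi_\beta(v))_{\beta\in\mathcal B}$. By (2.14), the measures $\pm\lambda_{-j}$ satisfy the hypotheses of Lemma 2 with $\rho=2$, $A=C$ and dilation exponents $|\beta|$. By (2.13), $\sigma_{r,j}$ is the image of $\lambda_{-j}$ under an affine mapping independent of $j$. Transference and Khintchine's inequality give (2.15).

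Put $\phi_{r,\xi}(v)=\langle\xi,P(r\Theta(v))\rangle$. Then
\[ \partial^\beta\phi_{r,\xi}(u)=\sum_{a=1}^{d_0}r^aL_{a,\beta}(\xi),\qquad\beta\in\mathcal B, \]
with linear forms $L_{a,\beta}$. We retain only the pairs $(a,\beta)$ with $L_{a,\beta}\ne0$; if there are none, the operators vanish. For a family of integers $\nu=(\nu_{a,\beta})$, let $\Pi_\nu$ be the Fourier projection onto
\[ X_\nu=\{\xi:\ 2^{\nu_{a,\beta}}\le|L_{a,\beta}(\xi)|<2^{\nu_{a,\beta}+1}\text{ for all }(a,\beta)\}. \]
Apply the one-dimensional Littlewood--Paley theorem for Hilbert space valued functions once for each form. This gives
\[ \Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p\approx\Big\|\Big(\sum_{j,\nu}|\Pi_\nu F_j|^2\Big)^{1/2}\Big\|_p, \tag{2.16} \]
with constants depending only on $p$ and the number of forms.

Call $k$ \emph{exceptional} for $\nu$ if $|\nu_{a,\beta}+ka-\nu_{\tilde a,\beta}-k\tilde a|\le2d_0+2$ for some $\beta$ and some $a\ne\tilde a$. Each $\nu$ has at most $C$ exceptional values. If $k$ is not exceptional, $r\in J_k$ and $\xi\in X_\nu$, then in each sum $\sum_ar^aL_{a,\beta}(\xi)$ one term is at least $2d_0$ times as large as any other in absolute value. Consequently
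\[ \Lambda_j(\phi_{r,\xi},u)\approx2^{e(j,k,\nu)},\qquad e(j,k,\nu)=\max_{a,\beta}\big(\nu_{a,\beta}+ka-j|\beta|\big). \]
The integer $e(j,k,\nu)$ is strictly increasing in $k$ and strictly decreasing in $j$. For $l\ge1$, let $\mathcal E_l$ be the set of triples $(j,k,\nu)$ such that $k$ is not exceptional for $\nu$ and $|e(j,k,\nu)|=l$. Let $\mathcal E_0$ consist of all other triples. For every $l\ge0$ we have:
\begin{itemize}
\item[(i)] given $j$ and $\nu$, at most $C$ values of $k$ satisfy $(j,k,\nu)\in\mathcal E_l$;
\item[(ii)] if $r\in J_k$ and $\xi\in X_\nu$, then $\sum_{j:(j,k,\nu)\in\mathcal E_l}|\hat\sigma_{r,j}(\xi)|^2\le C2^{-cl}$.
\end{itemize}
Here (ii) follows from (2.14); for $l=0$ we use only that $\Lambda_{j+1}\le\Lambda_j/2$. Together, (i) and (ii) give $|\widehat T_{g,\alpha_j}|\le C\|g\|_{\Delta_1}$, which is the first assertion.

For $r\in J_k$ put
\[ S_{r,l}f=\Big(\sum_{j,\nu:(j,k,\nu)\in\mathcal E_l}|\sigma_{r,j}*\Pi_\nu f|^2\Big)^{1/2}. \]
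By (ii), $\|S_{r,l}\|_{(2)}\le C2^{-cl}$. By (2.15) and (2.16), $\|S_{r,l}\|_{(p)}\le C$ for each $p\in(1,\infty)$. Interpolation gives $\|S_{r,l}\|_{(p)}\le C2^{-cl}$, with $c>0$ depending on $p$. On the other hand, (i) and the inequalities of Schwarz and Minkowski give the pointwise bound
\[ \Big(\sum_{j,\nu}|\Pi_\nu T_{g,\alpha_j}f|^2\Big)^{1/2}\le C\sum_{l\ge0}\Big(\sum_k\Big(\int_{J_k}|g(r)|\,S_{r,l}f\,\frac{dr}r\Big)^2\Big)^{1/2}. \]
For $p\ge2$ we have $\|(\sum_k|F_k|^2)^{1/2}\|_p\le(\sum_k\|F_k\|_p^2)^{1/2}$. So the $L^p$ norm of the right side is at most $C\sum_l2^{-cl}\|g\|_*\|f\|_p$. By (2.16), the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma $1$]
Let $X$ be either of the functions $1+\max(\pm w,0)$, and let $X_j=\E_jX$. Since $X_j\le2^{n-1}X_{j-1}$, Taylor's formula for $t\log t$ gives
\[ \int X_j\log X_j-\int X_{j-1}\log X_{j-1}\ge2^{-n}\int\frac{(X_j-X_{j-1})^2}{X_{j-1}}. \]
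The left sides add up to at most $\int X\log X\le Cm$. Hence, with $W=2+|w|$ and $W_j=\E_jW$,
\[ \sum_{j\ge1}\int w_j^2/W_{j-1}\le Cm. \]
For $u$ in a dyadic cube $I$ of side $2^{1-j}$, define
\[ \varrho_j(u)=\frac{\sup_I|w_j|}{W_{j-1}(u)},\qquad \alpha_{j,u}=\frac{w_j\chi_I}{|I|\sup_I|w_j|}, \]
with $\alpha_{j,u}=0$ if $w_j=0$ on $I$. Then $\alpha_{j,u}$ is a $j$-atom at $u$, and
\[ w_j=\int_{I_0}\varrho_j(u)\,\alpha_{j,u}\,W(u)\,du. \]
Put $\gamma_j^2=\int\varrho_j^2W$. Then $\gamma_j^2=\int\varrho_j^2W_{j-1}\le2^{n-1}\int w_j^2/W_{j-1}$, so $\sum\gamma_j^2\le Cm$.

By martingale convergence we may assume that $\mathcal S$ is finite. Then
\[ T_{g,b}f=\int_{I_0}\sum_{j\in\mathcal S}\varrho_j(u)\,T_{g,\alpha_{j,u}}f\ W(u)\,du. \]
Since $\int W\le3$, the first part of Lemma 5 gives (2.3). For $p\ge2$, the Schwarz inequality in $j$ and the second part of Lemma 5 give
\[ \|T_{g,b}\|_{(p)}\le C\|g\|_*\int\Big(\sum_{j\in\mathcal S}\varrho_j^2\Big)^{1/2}W\le C\gamma\|g\|_* . \]
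The case $p<2$ of (2.2) follows by duality.
\end{proof}

\section{Proofs of Theorems 1 and 2}

We prove Theorem 2 by extrapolation from Proposition 1. Assume at first that $h$ has compact support in $(0,\infty)$, and normalize $\|\Omega\|_1=1$. Let $F_0=\{|\Omega|\le2\}$ and $F_j=\{2^{2^{j-1}}<|\Omega|\le2^{2^j}\}$ for $j\ge1$. Put
\[ \Omega_j=\Omega\chi_{F_j}-\int_{F_j}\Omega\,d\sigma,\qquad e_j=2^{-2^j}+\int_{F_j}|\Omega|\,d\sigma. \]
Then $\Omega=\sum_j\Omega_j$ in $L^1$. The real and imaginary parts of $\Omega_j/(2e_j)$ satisfy the hypotheses of Proposition 1 with $m=2^{j+1}$. Therefore
\[ \|T\|_{(p)}\le C\sum_je_j\big(2^j\|h\|_{\Delta_1}+2^{j/2}\|h\|_\U\big)
\le C\big(Z_1(\Omega)\|h\|_{\Delta_1}+Z_{1/2}(\Omega)\|h\|_\U\big). \tag{3.1} \]

Now let $h\in\U$ be arbitrary, and put
\[ F(r,\xi)=\int_{S^{n-1}}\Omega(\theta)e^{-2\pi i\langle\xi,P(r\theta)\rangle}\,d\sigma(\theta). \tag{3.2} \]
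The case $p=2$ of (3.1) applies uniformly to all compactly supported $g$ with $|g|\le|h|$. Their multipliers $\int g(r)F(r,\xi)\,dr/r$ are continuous, and hence uniformly bounded at every $\xi$. Choosing the argument of $g$ for each fixed $\xi$, we obtain
\[ \sup_\xi\int_0^\infty|h(r)F(r,\xi)|\,\frac{dr}r<\infty. \]
So $T_{\epsilon,R}f$ converges uniformly for every Schwartz function $f$. Theorem 2 follows from (3.1) and Fatou's lemma.

To deduce Theorem 1, note that $\omega_h(j)\le2^{-j/s'}\|h\|_{\Delta_s}$ by H\"older's inequality, so $\|h\|_\U\le C\sqrt{s'}\,\|h\|_{\Delta_s}$. Since $\log t\le q't^{1/q'}$, we also have
\[ Z_1(\Omega)\le\|\Omega\|_q\big\|\log(e+|\Omega|/\|\Omega\|_1)\big\|_{q'}\le Cq'\|\Omega\|_q, \]
and $Z_{1/2}(\Omega)\le(\|\Omega\|_1Z_1(\Omega))^{1/2}\le C\sqrt{q'}\,\|\Omega\|_q$. Thus the constant in Theorem 2 is at most $C(q'+\sqrt{q's'})\|\Omega\|_q\|h\|_{\Delta_s}$. This proves Theorem 1.

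\section{Proofs of Theorems 3 and 4}

We denote by $\mathbf e_1,\dots,\mathbf e_n$ the standard basis of $\R^n$. Recall that $\|T\|_{(p)}=\|T\|_{(p')}\ge\|T\|_{(2)}$.

\begin{proof}[Proof of Theorem $3$]
For $k\ge0$, let $u_k$ be $2^{k+8}$ times the characteristic function of $[2^k,2^k\exp(2^{-k-8}))$. Then $\int u_k\,dr/r=1$, and $|r-2^k|\le2^{-7}$ on the support of $u_k$. Hence
\[ z_k(\theta)=\int u_k(r)\sin(2\pi r\theta_1)\,dr/r \]
differs from $\sin(2\pi2^k\theta_1)$ by less than $1/20$. As $\int|\sin(2\pi2^k\theta_1)|\,d\sigma\to2/\pi$, we have $\|z_k\|_1\ge1/2$ for $k\ge k_0=k_0(n)$.

Let $h=\sum_{k\ge k_0}\pm a_ku_k$ be a finite sum with $a_k\ge0$, and put $G=\sum\pm a_kz_k$. For odd $\Omega$, the multiplier of $T$ at $\mathbf e_1$ is $-i\int\Omega G\,d\sigma$. The function $G$ is odd. So, for $1<q\le\infty$, the supremum of $\|T\|_{(2)}$ over odd continuous $\Omega$ with $\|\Omega\|_q\le1$ is at least $\|G\|_{q'}$. Writing $\mathbf E$ for the average over all signs, we have by symmetry, Jensen's inequality and the contraction principle
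\[ \mathbf E\|G\|_{q'}^{q'}=\int\mathbf E\Big|\sum\pm a_k|z_k|\Big|^{q'}d\sigma\ge2^{-q'}\,\mathbf E\Big|\sum\pm a_k\Big|^{q'}. \tag{4.1} \]

(1) Suppose that $s'\ge q'$. Let $N=\lceil s'\rceil$, and take $a_k=1$ for $k_0\le k<k_0+N$. Then $\|h\|_{\Delta_s}\le2^{(k_0+N+7)/s'}\le C$. A sum of $N$ independent signs has $L^{q'}$ norm at least $c\sqrt{q'N}$ when $q'\le N$. Thus (4.1) gives the lower bound $c\sqrt{q's'}$.

If $s'<q'$, take $h=1$ and $\Omega=\sigma(E)^{-1}\chi_E-1$, where $E=\{|\theta_1|<2^{-q'}\}$. Then $\|\Omega\|_q\le C$. The multiplier is continuous at $\mathbf e_1$, with value $-\int\Omega\log|\theta_1|\,d\sigma\ge q'\log2-C$. This suffices for large $q'$; for bounded $q'$ we can take $\Omega(\theta)=\theta_1$.

(2) Let $\omega=\omega_{\tilde h}$ or $\omega(j)=(1+j)^{-1/2}$. In both cases $\omega$ is nonincreasing, $2^j\omega(j)$ is nondecreasing, and $\sum\omega(j)^2=\infty$. Put $H=\sum_{k\ge k_0}\omega(k+8)u_k$. Then
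\[ \omega_H(j)=\sup_k\,\omega(k+8)\min(1,2^{k+8-j})\le\omega(j), \]
and $H\in\mathcal L_{1/2}$ in the second case. Suppose that $T$ were bounded on $L^2$ for every odd continuous $\Omega$ and every $h=\vartheta H$ with $\vartheta\in L^\infty$. The kernel depends continuously on $(\vartheta,\Omega)$ as a tempered distribution. The closed graph theorem and the uniform boundedness principle would then give $\|T\|_{(2)}\le C\|\vartheta\|_\infty\|\Omega\|_\infty$. By (4.1) with $q=\infty$ and Khintchine's inequality, this contradicts $\sum\omega(j)^2=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $4$]
By duality we may assume that $1/p-1/2>1/s'$. As above, it suffices to disprove a uniform inequality
\[ \|T\|_{(p)}\le C\|h\|_{\Delta_s}, \tag{4.2} \]
for one smooth $\Omega$ in part (1), and for a bounded family of $\Omega$ in $H^1$ in part (2). (In part (1), the closed graph theorem applies because of the case $p=2$ of Theorem 1.)

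Let $L\ge2$ be an integer, let $M\ge2$ and $t$ be integer powers of $2$, and put $r_j=tM^j$ for $1\le j\le L$. In each case we find vectors $\xi_j,\zeta$ and real functions $\varphi_j$, depending on a parameter, such that the function (3.2) satisfies
\[ F(r_kx,\xi_j+l\zeta)=e^{-2\pi i\varphi_j(r_kx)}\Big(\Phi(M^{k-j}x)\,e^{-2\pi il(M^kx)^a}+o(1)\Big) \tag{4.3} \]
as the parameter tends to its limit. This is to hold uniformly in $x\in[1,2]$, for fixed $M$, $l\in\mathbb Z$ and $1\le j,k\le L$. The integer $a\ge1$ and the continuous function $\Phi$ are fixed, $\Phi(1)\ne0$, and $\Phi$ tends to $0$ at $0$ and at $\infty$.

For part (1), suppose first that the highest homogeneous part of some $\langle\zeta_0,P\rangle$ is $|y|^a$. Choose $\xi_0$ such that $\langle\xi_0,P\rangle$ is not radial. Let $Q$ be its highest nonradial homogeneous part, of degree $b$, and let $Q_0(|y|)$ be the sum of its parts of higher degree. Put $\Omega=e^{2\pi iQ}-\int e^{2\pi iQ}d\sigma$ and
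\[ \xi_j=r_j^{-b}\xi_0,\qquad\zeta=t^{-a}\zeta_0,\qquad\varphi_j=r_j^{-b}Q_0,\qquad\Phi(x)=\int\Omega\,e^{-2\pi ix^bQ}\,d\sigma . \]
Then (4.3) holds as $t\to\infty$. We have $\Phi(1)=1-|\int e^{2\pi iQ}d\sigma|^2>0$ and $\Phi(0)=0$. Also $\Phi(x)\to0$ as $x\to\infty$, because $Q$ is analytic and nonconstant on the sphere. If instead a lowest homogeneous part is radial, replace ``highest'' and ``higher'' by ``lowest'' and ``lower'', and let $t\to0$.

For part (2), fix $\psi\in C_0^\infty(\R^{n-1})$ such that $\Phi(x)=\hat\psi(x,0,\dots,0)$ satisfies $\Phi(0)=0$ and $\Phi(1)\ne0$. Write $\theta=(\bar\theta,\theta_n)$. For small $\epsilon>0$, define $\Omega$ by $\Omega\,d\sigma=\epsilon^{1-n}\psi(\bar\theta/\epsilon)\,d\bar\theta$ where $\theta_n>0$, and $\Omega=0$ elsewhere. These functions are bounded multiples of $H^1$ atoms. With $t=a=1$, $\xi_j=\epsilon^{-1}M^{-j}\mathbf e_1$, $\zeta=\mathbf e_n$ and $\varphi_j=0$, formula (4.3) holds as $\epsilon\to0$.

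Now let $K_j=L\chi_{[j/L,(j+1)/L)}$ on $\mathbb T=\R/\mathbb Z$, and define
\[ h(r_jx)=\overline{\Phi(x)}\,K_j\big((M^jx)^a\big)\,e^{2\pi i\varphi_j(r_jx)},\qquad1\le x<2,\ \ 1\le j\le L, \]
with $h=0$ elsewhere. Then $\|h\|_{\Delta_s}\le CL^{1/s'}$. Let $\widehat T$ be the multiplier of $T$. Pass to the limit in (4.3), and then let $M\to\infty$. The intervals with $k\ne j$ contribute nothing, because $\Phi$ vanishes at $0$ and $\infty$. The interval with $k=j$ gives, by equidistribution of $(M^jx)^a$ modulo $1$,
\[ \widehat T(\xi_j+l\zeta)\longrightarrow\hat K_j(l)\int_1^2|\Phi(x)|^2\,\frac{dx}x. \]

Transfer $T$ to $\mathbb T^L\times\mathbb T$ by the homomorphism $x\mapsto(\langle\xi_1,x\rangle,\dots,\langle\xi_L,x\rangle,\langle\zeta,x\rangle)$. Apply the resulting operator to $f(z)\sum_je^{2\pi iy_j}$, where $f$ is a trigonometric polynomial. In the limit, (4.2) and Khintchine's inequality in $y$ give
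\[ \Big\|\Big(\sum_j|K_j*f|^2\Big)^{1/2}\Big\|_{L^p(\mathbb T)}\le CL^{1/s'+1/2}\|f\|_{L^p(\mathbb T)}, \]
with $C$ independent of $L$. By density this holds for $f=\chi_{[-1/L,1/L]}$. For that function $K_j*f=1$ on $[j/L,(j+1)/L]$, so $1\le CL^{1/s'+1/2-1/p}$. This is false for large $L$.
\end{proof}

\section{Estimates for maximal functions}

Let $T^*f=\sup_{0<\epsilon<R}|T_{\epsilon,R}f|$. Sato \cite{S1} proved (1.3), and boundedness for $h\in\mathcal N_1$, for this operator as well. Our estimates extend in the same way.

\begin{T5}
If $P$ is admissible and $1<p<\infty$, the inequalities of Theorems $1$ and $2$ hold with $T^*$ in place of $T$. In particular, under the hypotheses of Theorem $2$, $T_{\epsilon,R}f$ converges almost everywhere for every $f\in L^p(\R^d)$.
\end{T5}

\begin{proof}
By monotone convergence we may assume that $h$ has compact support in $(0,\infty)$. The reductions in Section 2, the summation following (2.10), and the extrapolation in Section 3 use only subadditivity and transference. So it suffices to prove (2.10) for the maximal truncation $T^*_{h_\mu,b}$. We keep the notation of the proof of Proposition 1, and use a bisection argument of Rademacher--Menshov type (cf.\ \cite{CK}).

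By successive bisection, divide each $B_\kappa$ into $2^j$ intervals $B_{\kappa,j,l}$, $1\le l\le2^j$, of equal mass for the measure $|h_\mu|\,dr/r$. Put
\[ Y_jf=\sup_{\kappa,l}\big|T_{h_\mu\chi_{B_{\kappa,j,l}},b}f\big|,\qquad j\ge1. \]
Up to a null set for this measure, an interval $[r,\rho^{\kappa+1})\subset B_\kappa$ is a disjoint union of such intervals, with at most one for each $j$. Hence
\[ T^*_{h_\mu,b}f\le2M_{h_\mu}f+2\sum_{j\ge1}Y_jf. \tag{5.1} \]

Let $g_l=h_\mu\sum_\kappa\chi_{B_{\kappa,j,l}}$. Then $(Y_jf)^4\le\sum_l(2M_{g_l}f)^4$, and (2.8) applies to $g_l$ with $\tau=2^{-j}$. Thus
\[ \|Y_j\|_{(4)}\le C2^{j/4}2^{-j/2}A=C2^{-j/4}A. \]
Next, majorize the supremum defining $Y_j$ by a square function, and use Khintchine's inequality. Since (2.7) and (2.8) hold for all $g$ with $|g|\le|h_\mu|$, we obtain
\[ \|Y_j\|_{(p)}\le CA\quad(1<p<\infty),\qquad\|Y_j\|_{(2)}\le C\varepsilon A. \]
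By interpolation, $\|Y_j\|_{(p)}\le C2^{-cj}A$ for each $p$, and $\|Y_j\|_{(2)}\le C\varepsilon^{1/2}2^{-cj}A$.

Finally, the operators $T_{h_\mu\chi_{B_\kappa},b}$ have norm at most $C\varepsilon A$ on $L^2$ and at most $CA$ on $L^8$. They therefore have norm at most $C\varepsilon^{1/3}A$ on $L^4$. Since $\varepsilon^{1/3}A\ge\rho^{-C}$, estimate (2.9) and Lemma 2 with $p_0=4$ give $\|M_{h_\mu}\|_{(2)}\le C\varepsilon^{1/3}A$.

Using these bounds and (2.8) in (5.1), we see that $T^*_{h_\mu,b}$ has norm at most $C\varepsilon^{1/3}A$ on $L^2$, and at most $CA$ on every $L^p$. One more interpolation gives (2.10) for $T^*_{h_\mu,b}$. Almost everywhere convergence follows from the maximal inequality and the convergence for Schwartz functions shown in Section 3.
\end{proof}

\end{document}
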